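\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title[Diophantine inequalities of fractional degree]{A short elementary proof of the asymptotic formula for Diophantine inequalities of fractional degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poulias obtained an asymptotic formula for the number of solutions of $|\lambda_1x_1^\theta+\dots+\lambda_sx_s^\theta|<\tau$ in a box, for non-integral $\theta>2$ and $s>(\lfloor2\theta\rfloor+1)(\lfloor2\theta\rfloor+2)$. The proof rests on the main conjecture in Vinogradov's mean value theorem. We give a short proof that quotes no mean value theorem and no decoupling inequality. It needs only $s>2\lceil\theta\rceil(\lceil\theta\rceil+1)$, and it saves a power in the error term.
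\end{abstract}

\maketitle

\section{Introduction}

Fix a non-integral $\theta>1$, non-zero reals $\lambda_1,\dots,\lambda_s$ and $\tau>0$. Put $\mathcal F(\bx)=\lambda_1x_1^\theta+\dots+\lambda_sx_s^\theta$ and
\[
\mathcal N(P,\nu)=\#\{\bx\in\Z^s\cap[1,P]^s:\ |\mathcal F(\bx)-\nu|<\tau\}.
\]
Poulias \cite[Theorem 1.1]{Po} proved the following. If $\theta>2$, the signs $\sigma_i=\lambda_i/|\lambda_i|$ are not all equal, and $s>(\lfloor2\theta\rfloor+1)(\lfloor2\theta\rfloor+2)$, then
\[
\mathcal N(P,0)=2\tau\Omega P^{s-\theta}+o(P^{s-\theta}),
\]
where
\begin{equation}\label{omega}
\Omega=\theta^{-s}|\lambda_1\cdots\lambda_s|^{-1/\theta}\int(\beta_1\cdots\beta_s)^{1/\theta-1}\,d\beta_1\cdots d\beta_{s-1}>0 .
\end{equation}
Here $\beta_s=-\sigma_s(\sigma_1\beta_1+\dots+\sigma_{s-1}\beta_{s-1})$, and the integral is over the region where $0\le\beta_i\le|\lambda_i|$ for all $i\le s$. We prove a stronger statement by a simpler argument.

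\begin{theorem}\label{main}
Let $\theta>1$ be non-integral, let $k=\lceil\theta\rceil$, and let $s>2k(k+1)$. If $\boldsymbol\xi$ is uniformly distributed on $[0,1]^s$, then $\mathcal F(\boldsymbol\xi)$ has a continuous density $g$. There is $\delta=\delta(\theta)>0$ such that, uniformly in $\nu\in\R$,
\[
\mathcal N(P,\nu)=2\tau\,g(\nu P^{-\theta})\,P^{s-\theta}+O(P^{s-\theta-\delta}).
\]
If the $\lambda_i$ are not all of the same sign, then $g(0)=\Omega>0$.
\end{theorem}

This contains Poulias's theorem. Indeed, for $\theta>2$ we have $k\ge3$ and $\lfloor2\theta\rfloor\ge2k-2$, so
\[
(\lfloor2\theta\rfloor+1)(\lfloor2\theta\rfloor+2)\ge2k(2k-1)>2k(k+1).
\]

\subsection*{Previous work}
The difficulty is to prove a nearly sharp bound for a moment of $\sum_{x\le P}e(\alpha x^\theta)$, where $e(z)=e^{2\pi iz}$. Refining an argument of Arkhipov and Zhitkov \cite{AZ}, Poulias confines the variables in two stages to an interval of length $\sqrt P$ and expands $x^\theta$ to degree $\lfloor2\theta\rfloor+1$. The bound then follows from a lattice point lemma of \cite{AZ} and the main conjecture in Vinogradov's mean value theorem, proved by Bourgain, Demeter and Guth \cite{BDG} and by Wooley \cite{WoN}.

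Bhargava \cite{Bh} recently proved the moment bound for all even exponents at least $\theta^2+9\theta^{3/2}$, when $\theta>3$. For large $\theta$ this requires fewer variables than Theorem~\ref{main}. That proof starts from Poulias's reduction, adds further stages to it, and again uses the main conjecture.

One could also obtain the moment bound from decoupling for curves with torsion, but this only moves the work elsewhere. The shortest proof of that theorem known to me is due to Guo, Li, Yung and Zorin-Kranich \cite{GLYZ}. It uses an induction on the degree, $k$ families of weighted bilinear constants, and a transfer from the moment curve to other curves.

\subsection*{What is new}
We dispense with both the main conjecture and the reduction to it. We never approximate $x^\theta$ by a polynomial. Instead we adjoin $x,\dots,x^{k-1}$ to it and prove the moment bound from scratch. This takes one volume computation (Lemma~\ref{count}) and one recursive inequality (Lemma~\ref{step}), with no induction on the degree. The bound covers enough frequencies for a band-limited kernel to finish the proof, so there are no trivial arcs. The smaller number of variables, the power saving and the uniformity in $\nu$ need no extra work.

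The recursion is a stripped-down real-variable form of Wooley's first efficient congruencing argument \cite{WoE}, and the case $\phi(x)=x^k/k!$ of Proposition~\ref{mv} is equivalent to the main theorem of that paper. Steiner \cite{St} ran efficient congruencing with real intervals for polynomial phases. In place of Wooley's conditioning step we use the broad--narrow dichotomy of Bourgain and Guth \cite{BG}, which was applied to Karatsuba's classical argument in \cite{CH}. The point here is that the argument can be made very short, and that it uses nothing about the top function except the size of its $k$th derivative.

\subsection*{Quoted results}
Besides basic real and Fourier analysis we use two textbook facts. Neither enters the proof of the moment bound.

\smallskip\noindent
\textbf{(A) Van der Corput's test} \cite[Theorems 5.9, 5.11, 5.13]{Ti}. Let $m\ge2$. Let $h$ be a real $C^m$ function with $0<\rho\le|h^{(m)}|\le A\rho$ on $[a,b]$, where $b-a\ge1$. Then, with $r=1/(2^m-2)$,
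\[
\sum_{a<x\le b}e(h(x))\ll A^{2^{2-m}}(b-a)\rho^{r}+(b-a)^{1-2^{2-m}}\rho^{-r}.
\]
We need this only to absorb a factor $P^\eps$.

\smallskip\noindent
\textbf{(B) Selberg's functions} \cite[Chapter 1]{Mo}. For every bounded interval $H$ and every $T>0$ there are continuous integrable functions $\psi_-\le1_H\le\psi_+$ with $\|\psi_\pm-1_H\|_1=1/T$ whose Fourier transforms $\widehat\psi_\pm(t)=\int\psi_\pm(y)e(-ty)\,dy$ vanish for $|t|>T$.

\section{A mean value estimate}\label{sec:mv}

Fix an integer $k\ge2$ and put
\[
\kappa=\tfrac12k(k+1),\qquad p=2k^2,\qquad q=p+2k=2k(k+1),\qquad K=8k^2 .
\]
In this section implied constants depend only on $k$ and on the exponents $\eps,\eta$.

A \emph{block} is an interval $I=[aK^n,(a+1)K^n)$ with $a,n\in\Z$ and $n\ge0$. It contains exactly $|I|=K^n$ integers. If $n\ge1$, it is the union of $K$ blocks of length $|I|/K$, its \emph{children}.

Let $U$ be a block of length $N$. Let $\phi$ be a real $C^k$ function on $U$ with
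\begin{equation}\label{phi}
1\le\phi^{(k)}\le2 .
\end{equation}
For blocks $I\subseteq U$ and $\alpha\in\R^k$ put
\[
F_I(\alpha)=\frac1{|I|}\sum_{x\in I\cap\Z}e(\alpha\cdot\gamma(x)),\qquad \gamma(x)=(x,x^2,\dots,x^{k-1},\phi(x)).
\]
Let $w(t)=(\sin\pi t/\pi t)^2$, whose Fourier transform is $\Lambda(y)=\max(0,1-|y|)$. Let $\mu$ be the probability measure $w(\alpha_k)\,d\alpha$ on $[0,1]^{k-1}\times\R$. For $h\in\Z^{k-1}\times\R$ we have
\begin{equation}\label{orth}
\int e(\alpha\cdot h)\,d\mu=
\begin{cases}\Lambda(h_k)&\text{if }h_1=\dots=h_{k-1}=0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{mv}
For every $\eps>0$ we have $\int|F_U|^q\,d\mu\ll N^{-\kappa+\eps}$, uniformly in $U$ and $\phi$.
\end{proposition}

Below, $I,J,L$ always denote blocks in $U$. The function $F_J$ is the average of the $F_L$ over the blocks $L\subseteq J$ of any given length $Z\le|J|$. So convexity gives, for $r\ge1$ and any bounded function $W\ge0$,
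\begin{equation}\label{convex}
\int W|F_J|^r\,d\mu\le\max_{|L|=Z}\int W|F_L|^r\,d\mu .
\end{equation}

A \emph{separated product} for $I$ is a function $G=F_{I_1}\cdots F_{I_k}$, where $I_1<\dots<I_k$ are pairwise non-adjacent children of $I$. The first lemma says that if the other variables lie in a block of relative length $Y/N$, then the variables of $G$ can be confined to a block of relative length $(Y/N)^k$.

\begin{lemma}\label{count}
Let $|I|=X>Y=|J|$, and suppose that $Z=N(Y/N)^k\ge1$. If $G$ is a separated product for $I$, then
\[
X^\kappa\int|G|^2|F_J|^p\,d\mu\ll Y^\kappa\max_{|L|=Z}\int|F_J|^p|F_L|^{2k}\,d\mu .
\]
\end{lemma}

\begin{proof}
Note that $Z$ is a power of $K$ and that $Z\le Y\le X/K$. Cut the box $\mathcal R=I_1\times\dots\times I_k$ into $n=(X/KZ)^k$ cubes $Q=L_1\times\dots\times L_k$ of side $Z$. Put $G_Q=F_{L_1}\cdots F_{L_k}$. Then $G$ is the average of the $G_Q$, so
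\[
\int|G|^2|F_J|^p\,d\mu=\frac1{n^2}\sum_{Q,Q'}\int G_Q\overline{G_{Q'}}\,|F_J|^p\,d\mu .
\]
By the AM--GM inequality, each integral on the right has modulus at most the maximum in the lemma. Call $Q$ and $Q'$ \emph{linked} if their integral is non-zero. It suffices to show that each $Q$ is linked to $O(n(Y/X)^\kappa)$ cubes.

Fix $c\in J$. Let $\phi_c$ be the Taylor polynomial of $\phi$ at $c$ of order $k-1$, and put
\[
\tilde\gamma(x)=\bigl(x-c,\dots,(x-c)^{k-1},\phi(x)-\phi_c(x)\bigr),\qquad
\Phi(\bx)=\tilde\gamma(x_1)+\dots+\tilde\gamma(x_k).
\]
By \eqref{phi}, for $1\le j\le k$ we have $\tilde\gamma_j\ll Y^j$ on $J$ and $\tilde\gamma_j'\ll N^{j-1}$ on $U$.

Suppose that $Q$ and $Q'$ are linked. By \eqref{orth} there are integer points $\bx\in Q$, $\by\in Q'$ and integers $u_i,v_i\in J$ with
\[
\sum_{i\le k}\bigl(\gamma(x_i)-\gamma(y_i)\bigr)+\sum_{i\le p/2}\bigl(\gamma(u_i)-\gamma(v_i)\bigr)\in\{0\}^{k-1}\times(-1,1).
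\]
The same signed sum therefore vanishes for every polynomial of degree less than $k$, so we may replace $\gamma$ by $\tilde\gamma$. Hence $\Phi_j(\bx)-\Phi_j(\by)\ll Y^j$ for $1\le j\le k$. This remains true for all real $\bx\in Q$ and $\by\in Q'$, because $ZN^{j-1}=Y^j(Y/N)^{k-j}\le Y^j$. Thus $\Phi$ maps all the cubes linked to $Q$ into a single box of volume $O(Y^\kappa)$.

The Jacobian of $\Phi$ at $\bx\in\mathcal R$ is
\[
\det\bigl(\tilde\gamma'(x_1),\dots,\tilde\gamma'(x_k)\bigr)=\phi^{(k)}(\zeta)\prod_{i<j}(x_j-x_i)\ge(X/K)^{\kappa-k}
\]
for some $\zeta\in I$. To see this, replace $\tilde\gamma_k'$ by its interpolating polynomial at $x_1,\dots,x_k$. By Rolle's theorem its coefficient of $x^{k-1}$ is $\phi^{(k)}(\zeta)/(k-1)!$, and row operations leave a Vandermonde determinant.

Moreover, $\Phi$ is injective on $\mathcal R$. Indeed, $\Phi(\bx)-\Phi(\by)=\sum_i(x_i-y_i)V_i$, where $V_i=\int_0^1\tilde\gamma'(y_i+t(x_i-y_i))\,dt$. By multilinearity $\det(V_1,\dots,V_k)$ is an average of Jacobians at points of $\mathcal R$, so it is positive.

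Comparing volumes, the number of cubes linked to $Q$ is $\ll Y^\kappa/(Z^kX^{\kappa-k})\ll n(Y/X)^\kappa$.
\end{proof}

For powers $X,Y$ of $K$ with $1\le Y\le X\le N$, define
\[
D(X)=\max_{|I|\le X}|I|^\kappa\int|F_I|^q\,d\mu,\qquad
B(X,Y)=\max_{\substack{Y\le|I|\le X\\ |J|=Y}}|I|^\kappa\int|F_I|^p|F_J|^{2k}\,d\mu .
\]

\begin{lemma}\label{step}
If $Z=N(Y/N)^k\ge1$, then $B(X,Y)\ll D(X)^{1-1/k}B(Y,Z)^{1/k}$.
\end{lemma}

\begin{proof}
Let $I,J$ attain the maximum in $B(X,Y)$. If $|I|=Y$, then $B(X,Y)\le D(X)$ by H\"older's inequality and $B(X,Y)\le B(Y,Z)$ by \eqref{convex}, and we are done. So assume $|I|>Y$.

Fix $\alpha$, and let $m$ be the maximum of $|F_{I'}(\alpha)|$ over the children $I'$ of $I$. Call $I'$ large if $|F_{I'}(\alpha)|\ge m/K$. If fewer than $2k$ children are large, then $|F_I(\alpha)|\le2km/K$. Otherwise there are $k$ pairwise non-adjacent large children, and their product $G$ satisfies $|F_I(\alpha)|\le m\le K|G(\alpha)|^{1/k}$. So for every $\alpha$,
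\[
|F_I|^p\le(2k/K)^p\sum_{I'}|F_{I'}|^p+K^p\sum_G|G|^{2k},
\]
where $G$ runs over the $O(1)$ separated products for $I$.

Multiply by $|I|^\kappa|F_J|^{2k}$ and integrate. The first sum contributes at most $(2k/K)^pK^{\kappa+1}B(X,Y)$. Since $\kappa+1\le k^2$, the coefficient here is at most $(4k^2/K)^{k^2}\le\frac12$, and this term can be absorbed on the left. Hence, for some $G$,
\[
B(X,Y)\ll|I|^\kappa\int|G|^{2k}|F_J|^{2k}\,d\mu
\le\Bigl(|I|^\kappa\int|G|^{2k+2}\,d\mu\Bigr)^{1-1/k}\Bigl(|I|^\kappa\int|G|^2|F_J|^p\,d\mu\Bigr)^{1/k}
\]
by H\"older's inequality. The first bracket is $O(D(X))$, because $|G|^{2k+2}\le\sum_i|F_{I_i}|^q$. The second is $O(B(Y,Z))$ by Lemma~\ref{count}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mv}]
Call $\eta$ \emph{admissible} if $\int|F_U|^q\,d\mu\ll|U|^{-\kappa+\eta}$ uniformly in $U$ and $\phi$. Since $|F_U|\le1$, the exponent $\kappa$ is admissible. Fix an integer $\ell$ with $(\ell-1)\eps/(2k)\ge\kappa+1$. We show that if $\eta\ge\eps$ is admissible, then so is $\eta-k^{-\ell}$. Finitely many applications of this prove the proposition.

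We may assume that $N=M^{k^\ell}$ with $M$ a power of $K$. Indeed, any block splits into $O(1)$ equal blocks of such a length, and \eqref{convex} applies. Put $Y_j=N/M^{k^j}$ for $0\le j\le\ell$, so that $Y_{j+1}=N(Y_j/N)^k$ and $Y_\ell=1$. For $0\le j<\ell$ put
\[
b_j=\bigl(N^{-\eta}B(Y_j,Y_{j+1})\bigr)^{1/k^{j+1}}.
\]
As $\eta$ is admissible, $D(X)\ll X^\eta$. So \eqref{convex} and Lemma~\ref{step} give
\[
N^{\kappa-\eta}\int|F_U|^q\,d\mu\le N^{-\eta}B(N,Y_0)\ll b_0 .
\]
For $0\le j\le\ell-2$, Lemma~\ref{step} gives
\[
b_j\ll(Y_j/N)^{\eta(1-1/k)/k^{j+1}}\,b_{j+1}\le M^{-\eps/(2k)}\,b_{j+1}.
\]
Finally $b_{\ell-1}\le M^\kappa$, by the trivial bound $B\le N^\kappa$. Therefore
\[
b_0\ll M^{\kappa-(\ell-1)\eps/(2k)}\le M^{-1}=N^{-k^{-\ell}}.\qedhere
\]
\end{proof}

\section{The exponential sum}

From now on $k=\lceil\theta\rceil$, $P$ is large, and implied constants may depend on all the fixed parameters, but not on $P$ or $\nu$. Put
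\[
S(t)=\frac1P\sum_{1\le x\le P}e\bigl(t(x/P)^\theta\bigr).
\]
We remove the auxiliary functions $x,\dots,x^{k-1}$ in the classical way, by summing over the possible values of the corresponding power sums.

\begin{lemma}\label{mean}
For fixed $C,\eps>0$ we have $\displaystyle\int_{|t|\le CP^k}|S(t)|^q\,dt\ll P^\eps$.
\end{lemma}

\begin{proof}
The interval $[1,\lfloor P\rfloor+1)$ is the disjoint union of the maximal blocks inside it. There are at most $2K$ of each length, so $O(\log P)$ in all. It therefore suffices to prove the bound for the part $S_U$ of $S$ that comes from one such block $U=[a,a+N)$. Since $a$ is a positive multiple of $N$, we have $N\le a\le P$. Put
\[
\phi(x)=R\,(x/P)^\theta,\qquad R=\frac{(2a)^{k-\theta}P^\theta}{\theta(\theta-1)\cdots(\theta-k+1)} .
\]
Then $\phi^{(k)}(x)=(2a/x)^{k-\theta}\in[1,2]$ on $U$, and $0<R\ll P^k$. Enlarging $C$, we may assume that $T=CP^k\ge R$. Since $w\gg1$ on $[-\frac12,\frac12]$ and $\Lambda(2Ty)\le\Lambda(Ry)$, expanding the $q$th power gives
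\[
\int_{-T}^T|S_U(t)|^q\,dt\ll\int_\R|S_U(t)|^q\,w\Bigl(\frac t{2T}\Bigr)dt
\le\frac{2T}{P^q}\sum_{\bx\in(U\cap\Z)^q}\Lambda\Bigl(\sum_{i=1}^q(-1)^i\phi(x_i)\Bigr).
\]
Sort the $\bx$ according to the integers $h_j=\sum_i(-1)^ix_i^j$ for $1\le j<k$. These are determined by the integers $\sum_i(-1)^i(x_i-a)^j=O(N^j)$, so there are $O(N^{\kappa-k})$ classes. By \eqref{orth} and Proposition~\ref{mv}, each class contributes to the last sum
\[
N^q\int|F_U|^q\,e(-h_1\alpha_1-\dots-h_{k-1}\alpha_{k-1})\,d\mu\ll N^{q-\kappa+\eps}.
\]
The integral is thus $\ll TP^{-q}N^{q-k+\eps}\ll P^\eps$.
\end{proof}

\begin{lemma}\label{point}
Let $\omega=2^{-k-2}/(2k+1)$ and fix $\lambda\ne0$. Then $S(\lambda t)\ll P^{-\omega}$ for $P^{1/2}\le|t|\le P^k$.
\end{lemma}

\begin{proof}
Choose the integer $m$ with $P^{m-3/2}\le|t|<P^{m-1/2}$. Then $2\le m\le k+1$ and $|\theta-m|\le k$. The function $h(x)=\lambda t(x/P)^\theta$ satisfies $|h^{(m)}(x)|=c_m|t|P^{-m}(x/P)^{\theta-m}$, where $c_m>0$ because $\theta\notin\Z$. So (A) applies on $[P^{1-\omega},P]$ with $A=P^{2k\omega}$ and $P^{-3/2-k\omega}\ll\rho\ll P^{-1/2}$. Estimating the remaining terms trivially and using $2^{-m}\le r\le2^{1-m}$, we get
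\[
S(\lambda t)\ll P^{-\omega}+P^{2k\omega-2^{-m-1}}+P^{k\omega-2^{-m}}\ll P^{-\omega}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{The density}
The random variable $\lambda_i\xi_i^\theta$ has density $g_i(y)=\theta^{-1}|\lambda_i|^{-1/\theta}|y|^{1/\theta-1}$ for $0<y/\lambda_i<1$, and $g_i(y)=0$ elsewhere. As $s>\theta$, each $g_i$ lies in $L^{s/(s-1)}$. By Young's inequality $g_1*\dots*g_{s-1}$ lies in the dual space $L^s$. So the convolution integral $g=g_1*\dots*g_s$ converges everywhere and is continuous.

The substitution $y_i=\sigma_i\beta_i$ turns the integral defining $g(0)$ into \eqref{omega}. If the $\lambda_i$ are not all of the same sign, the hyperplane $y_1+\dots+y_s=0$ meets the open box on which every $g_i(y_i)$ is positive. Hence $g(0)=\Omega>0$.

Put $v(t)=\int_0^1e(tu^\theta)\,du$. Integrating by parts on $u>|t|^{-1/\theta}$ gives $v(t)\ll(1+|t|)^{-1/\theta}$. By independence,
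\[
\int g(y)e(ty)\,dy=\prod_{i=1}^sv(\lambda_it)\ll(1+|t|)^{-s/\theta}.
\]
Since $s>2\theta$, Fourier inversion shows that $g$ and $g'$ are bounded.

\subsection*{Comparison of Fourier transforms}
Put $E(t)=\prod_iS(\lambda_it)-\prod_iv(\lambda_it)$. We claim that
\begin{equation}\label{E}
\int_{|t|\le P^k}|E(t)|\,dt\ll P^{-\omega/2}.
\end{equation}
The function $e(tu^\theta)$ has total variation $2\pi|t|$ on $[0,1]$, so $S(t)-v(t)\ll(1+|t|)/P$. For $|t|\le P^{1/2}$, therefore, $S(\lambda_it)$ and $v(\lambda_it)$ differ by $O(P^{-1/2})$, and both are $O((1+|t|)^{-1/\theta})$. Thus $E(t)\ll P^{-1/2}(1+|t|)^{-(s-1)/\theta}$, and this range contributes $O(P^{-1/2})$.

On $P^{1/2}\le|t|\le P^k$ the product of the $v(\lambda_it)$ also contributes $O(P^{-1/2})$. Since $s\ge q+1$, Lemma~\ref{point} gives there
\[
\prod_i|S(\lambda_it)|\le\sum_i|S(\lambda_it)|^s\ll P^{-\omega}\sum_i|S(\lambda_it)|^q .
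\]
Now \eqref{E} follows from Lemma~\ref{mean} with $\eps=\omega/2$.

\subsection*{Counting}
Apply (B) with $T=P^k$ and $H=\bigl((\nu-\tau)P^{-\theta},(\nu+\tau)P^{-\theta}\bigr)$. Then $\mathcal N(P,\nu)$ lies between the two sums
\[
\Sigma_\pm=\sum_{\bx\in\Z^s\cap[1,P]^s}\psi_\pm\bigl(P^{-\theta}\mathcal F(\bx)\bigr).
\]
We have $|\widehat\psi_\pm|\le\|\psi_\pm\|_1\le|H|+P^{-k}\ll P^{-\theta}$. By Fourier inversion and \eqref{E},
\[
P^{-s}\Sigma_\pm-\int\psi_\pm(y)g(y)\,dy=\int_{|t|\le P^k}\widehat\psi_\pm(t)E(t)\,dt\ll P^{-\theta-\omega/2}.
\]
Since $g$ and $g'$ are bounded and $k<2\theta$,
\[
\int\psi_\pm(y)g(y)\,dy=\int_Hg(y)\,dy+O(P^{-k})=2\tau P^{-\theta}g(\nu P^{-\theta})+O(P^{-k}).
\]
This proves Theorem~\ref{main} with $\delta=\min(\omega/2,\,k-\theta)$. \qed

\subsection*{Remark}
Theorem~\ref{main} also contains the other two asymptotic formulae of \cite{Po}. Theorem 1.2 there is the case of fixed $\nu$. For Theorem 1.3, let all $\lambda_i$ be positive and take $P^\theta=(\nu+\tau)/\min_i\lambda_i$, so that every solution lies in the box. The formula then follows from Dirichlet's integral, which gives
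\[
g(y)=(\lambda_1\cdots\lambda_s)^{-1/\theta}\,\frac{\Gamma(1+1/\theta)^s}{\Gamma(s/\theta)}\,y^{s/\theta-1}\qquad(0<y\le\min_i\lambda_i).
\]

\end{document}
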